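\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\frakC}{\mathfrak{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbI}{\mathbb{I}}
\newcommand{\simp}{\mathbf{\Delta}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\sSet}{\mathrm{sSet}}
\newcommand{\sCat}{\mathrm{sCat}}
\newcommand{\sSpace}{\mathrm{sSpace}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\underline{\mathrm{Map}}}
\newcommand{\RMap}{\mathrm{RMap}}
\newcommand{\Bergner}{\mathrm{Bergner}}
\newcommand{\Joyal}{\mathrm{Joyal}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\proj}{\mathrm{proj}}
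\newcommand{\rev}{\mathrm{rev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\h}{\mathrm{h}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{maintheorema}{Theorem A}
\newtheorem*{maintheoremb}{Theorem B}
\newtheorem*{maintheoremc}{Theorem C}

\title[The dagger Joyal--Tierney equivalence]{A short proof of the dagger\\ Joyal--Tierney equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
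  We give a short proof of Akasaka's Quillen equivalence between dagger simplicial sets and unitarily complete dagger Segal spaces.
  We first show that the Segal condition alone inverts every dagger map which is bijective on vertices and is a Joyal equivalence once the dagger is forgotten.
  From this statement we deduce both the change-of-index equivalence and the dagger Joyal--Tierney equivalence, and hence the whole chain between the dagger Joyal and dagger Rezk models.
  The argument needs no homotopy fixed points, no strictification theorem, and no appeal to the classical Joyal--Tierney equivalence.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Akasaka has constructed dagger versions of the Bergner and Joyal model structures \cite{Aka26} and of the Rezk model structure \cite{Aka26-2}, and has joined them by a chain of Quillen equivalences.
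The central link is the main theorem of \cite{Aka26-2}, an analogue of the comparison of quasi-categories with complete Segal spaces \cite{Rez01,JT07}.
Here we reprove that theorem, together with the other links of the chain which come from \cite{Aka26-2}, by a much shorter route.

What makes the dagger case delicate is that a nondegenerate simplex can be its own dagger.
Such simplices occur in the nerve of the walking unitary isomorphism, which defines completeness, and in the nerves of free dagger categories.
We never have to analyze them, for two reasons.
As long as the set of vertices does not change, the dagger can be forgotten.
When a trivial cofibration adds a vertex, that vertex can be added by attaching one interval, and completeness inverts such attachments.

\subsection*{The main theorems}

Call a map of simplicial sets a \emph{fixed-vertex equivalence} if it is a Joyal equivalence and is bijective on vertices.
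Use the same name for a map of dagger simplicial sets whose underlying map is of this kind.
Let $\delta$ be the inclusion of dagger simplicial sets into $\sSpace^{\dag}_{\rev}=\Fun(\simp_{\rev}^{\op},\sSet)$ as the levelwise discrete objects.
Everything rests on the following result, which has no cofibrancy hypothesis.

\begin{maintheorema}[Theorem~\ref{thm.fixed}]
  If $f$ is a fixed-vertex equivalence of dagger simplicial sets, then $\delta f$ is a weak equivalence in the localization of $\sSpace^{\dag}_{\rev,\inj}$ at the Segal maps.
\end{maintheorema}

The first application is the comparison between the reversal simplex category $\simp_{\rev}$ and the category $\simp_{\dag}$ of free dagger simplices, which is the Quillen equivalence of \cite[Theorem~B]{Aka26-2}.

\begin{maintheoremb}[Lemma~\ref{lem.u}, Theorem~\ref{thm.index}]
  The functor $u:\simp_{\rev}\to\simp_{\dag}$ induces a Quillen equivalence
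  \[
    u_!:L_{\widetilde S_{\rev}}\sSpace^{\dag}_{\rev,\proj}
    \rightleftarrows
    L_{u_!(\widetilde S_{\rev})}\sSpace^{\dag}_{\proj}:u^*.
  \]
  An object $T$ on the right is fibrant exactly when it is levelwise fibrant and $u^*T$ is a unitarily complete dagger Segal space in the derived sense.
\end{maintheoremb}

The second application is the dagger Joyal--Tierney theorem \cite[Theorem~C]{Aka26-2}.

\begin{maintheoremc}[Theorem~\ref{thm.main}, Corollary~\ref{cor.chain}]
  The adjunction
  \[
    \delta:\sSet^{\dag}_{\Joyal}
    \rightleftarrows
    L_{S_{\rev}}\sSpace^{\dag}_{\rev,\inj}:i_0^*
  \]
  is a Quillen equivalence, and $\delta$ preserves and reflects all weak equivalences.
  With the dagger Joyal--Bergner equivalence of \cite{Aka26} as its first link, there is thus a chain of left Quillen equivalences
  \[
    \sCat^{\dag}_{\Bergner}
    \xleftarrow{\frakC_{\dag}}
    \sSet^{\dag}_{\Joyal}
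    \xrightarrow{\delta}
    L_{S_{\rev}}\sSpace^{\dag}_{\rev,\inj}
    \xleftarrow{\id}
    L_{\widetilde S_{\rev}}\sSpace^{\dag}_{\rev,\proj}
    \xrightarrow{u_!}
    L_{u_!(\widetilde S_{\rev})}\sSpace^{\dag}_{\proj}.
  \]
\end{maintheoremc}

The Quillen equivalences in Theorems~B and~C are due to Akasaka; our contribution is their proof.
In \cite[\S\S5--6]{Aka26-2}, Theorem~C is obtained by constructing a realization functor into dagger simplicial categories, comparing it with the total functor of Joyal and Tierney, proving a Dwyer--Kan criterion with the help of $C_2$-homotopy fixed points, and strictifying all local objects.
That argument also invokes the classical Joyal--Tierney equivalence and the dagger Joyal--Bergner equivalence.
We use none of these steps.
Likewise, the Borel construction and the filtration by word length in \cite[\S4.4]{Aka26-2} are replaced by one application of Theorem~A.
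We keep from \cite{Aka26-2} the use of Hovey's criterion, and the plan of testing the change of index on representables.

No result of \cite{Aka26-2} is assumed.
From \cite{Aka26} we take the basic formalism and the existence of the dagger Joyal model structure, without which Theorem~C cannot be stated.
The dagger Joyal--Bergner equivalence appears only as the first link of the chain.
The resolution model structure of \cite[Theorem~A]{Aka26-2}, an instance of a theorem of Dugger \cite{Dug01}, is not part of the chain and is not treated here.
The sequel \cite{Aka26-3} uses the chain to identify the $(\infty,1)$-category which these models present.

Several of our ideas have precedents.
The version of Theorem~A without daggers is known; in \cite[Lemma~2.2.5]{MPD26}, for example, it is deduced from the Joyal--Tierney theorem.
We prove it directly, from a lemma of Joyal and Tierney on spines and from the relation between inner anodyne maps and fixed-vertex equivalences studied by Stevenson \cite{Ste18} and Campbell \cite{Cam20}.
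That forgetting an anti-involution can be both left and right Quillen was exploited by Drummond-Cole and Hackney \cite{DCH19}.
Adding objects by attaching intervals goes back to Bergner \cite{Ber07}.
Finally, viewing a fibrant simplicial space as a homotopically constant diagram of its rows, and conversely, is a method of \cite{Dug01,JT07,CM13,Ara14}.

\subsection*{Organization}

\begin{itemize}
  \item Section~\ref{sec.review} states the results we cite and defines the model categories;
  \item Section~\ref{sec.fixed} proves Theorem~A;
  \item Section~\ref{sec.index} proves Theorem~B;
  \item Section~\ref{sec.jt} proves Theorem~C. It uses Section~\ref{sec.index} only to assemble the chain.
\end{itemize}

\subsection*{Notation}

We mostly follow the notation of \cite{Aka26-2}:
\begin{itemize}
  \item $\simp$ is the simplex category, and $j:\simp\to\simp_{\rev}$ is its inclusion into the category of the ordinals $[n]$ and all maps which preserve or reverse the order;
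  \item $\sSpace:=\Fun(\simp^{\op},\sSet)$ and $\sSpace^{\dag}_{\rev}:=\Fun(\simp_{\rev}^{\op},\sSet)$;
  \item $\Sp[n]\subseteq\Delta^n$ is the spine, that is, the union of the vertices and the edges $\{i-1,i\}$;
  \item $\frakC\dashv\N$ is the rigidification--nerve adjunction, and $\h$ denotes homotopy categories;
  \item $\Map$ is the simplicial mapping space of a category of simplicial presheaves;
  \item an unqualified weak equivalence of simplicial sets is a weak homotopy equivalence.
\end{itemize}

\section{Review of the models}\label{sec.review}

In this section, we list the facts which are used without proof and define the model categories of Theorems~B and~C.

\subsection{Quasi-categories and model categories}

\begin{fact}\label{fact.qcat}
  We have:
  \begin{enumerate}
    \item the cofibrations of the Joyal model structure are the monomorphisms, and $g$ is a Joyal equivalence if and only if $\frakC g$ is a Dwyer--Kan (DK) equivalence.
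    The adjunction $\frakC\dashv\N$ is a Quillen equivalence with the Bergner model structure, whose fibrant objects are the locally Kan simplicial categories \cite[Theorem~2.2.5.1]{HTT}.
    In particular, if $\calC$ is locally Kan, the adjoint $A\to\N\calC$ of a DK-equivalence $\frakC A\to\calC$ is a Joyal equivalence.
    Inner anodyne maps and spine inclusions are Joyal equivalences and are bijective on vertices;
    \item an inner fibration $q$ between quasi-categories is a Joyal fibration if $\h q$ is an isofibration \cite[Corollary~2.4.6.5]{HTT};
    \item let $\calA$ be a saturated class of monomorphisms of simplicial sets such that, for monomorphisms $a$ and $b$, the conditions $a\in\calA$ and $ba\in\calA$ imply $b\in\calA$.
    If $\calA$ contains the spine inclusions, then it contains all inner anodyne maps \cite[Lemma~3.5]{JT07}.
  \end{enumerate}
\end{fact}

\begin{fact}\label{fact.loc}
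  Let $\calA$ be a left proper combinatorial simplicial model category, and let $S$ be a set of cofibrations between cofibrant objects.
  We have:
  \begin{enumerate}
    \item the left Bousfield localization $L_S\calA$ exists and is left proper, combinatorial and simplicial.
    Its fibrant objects are the fibrant $Z\in\calA$ for which $\Map(-,Z)$ sends $S$ to weak equivalences.
    A map between cofibrant objects is a weak equivalence of $L_S\calA$ if and only if $\Map(-,Z)$ sends it to a weak equivalence for all such $Z$ \cite[Proposition~A.3.7.3]{HTT};
    \item a weak equivalence between fibrant objects of $L_S\calA$ is a weak equivalence of $\calA$ \cite[Theorem~3.2.13]{Hir03};
    \item a left Quillen functor $G:\calA\to\calB$ which sends $S$ to weak equivalences is left Quillen on $L_S\calA$.
    If $G$ is a left Quillen equivalence and $\calB$ satisfies the same hypotheses as $\calA$, then $G:L_S\calA\to L_{G(S)}\calB$ is a left Quillen equivalence \cite[Proposition~3.3.18, Theorem~3.3.20]{Hir03}.
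  \end{enumerate}
\end{fact}

\begin{fact}\label{fact.model}
  We have:
  \begin{enumerate}
    \item for a fibrant object $Z$ of a model category, let $Z^{(\bullet)}$ be a Reedy fibrant replacement of the constant simplicial object at $Z$, and put $\RMap(X,Z):=\Hom(X,Z^{(\bullet)})$.
    The functor $\RMap(-,Z)$ sends cofibrations to Kan fibrations.
    A map between cofibrant objects is a weak equivalence if and only if $\RMap(-,Z)$ sends it to a weak equivalence for every fibrant $Z$ \cite[\S16.5, Theorem~17.7.7]{Hir03};
    \item in a simplicial model category, the realization $\int^{[k]}X_k\otimes\Delta^k$ sends degreewise weak equivalences between Reedy cofibrant simplicial objects to weak equivalences \cite[Theorem~18.6.6]{Hir03};
    \item each of the following conditions is equivalent to a Quillen adjunction being a Quillen equivalence \cite[Corollary~1.3.16]{Hov99}:
    \begin{enumerate}
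      \item the left adjoint reflects weak equivalences between cofibrant objects, and the derived counit is a weak equivalence at fibrant objects;
      \item the right adjoint reflects weak equivalences between fibrant objects, and the derived unit is a weak equivalence at cofibrant objects.
    \end{enumerate}
  \end{enumerate}
\end{fact}

\subsection{The dagger Joyal model structure}

The material of this subsection is from \cite{Aka26}.

\begin{notation}
  The category of dagger simplicial sets is $\sSet^{\dag}=\Fun(\simp_{\rev}^{\op},\Set)$.
  Its objects are the simplicial sets $X$ with an involution $X\cong X^{\op}$ fixing the vertices.
  The forgetful functor $U:\sSet^{\dag}\to\sSet$ preserves colimits and has a left adjoint $F$, with
  \begin{equation}\label{eq.free}
    UFA=A\amalg_{\sk_0A}A^{\op}.
  \end{equation}
  In particular $F$ preserves monomorphisms.
  The representable presheaves are the $F\Delta^n$, and we write $\Delta^0$ for the terminal object $F\Delta^0$.

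  A dagger simplicial category is a simplicial category $\calC$ with an involution $\calC\to\calC^{\op}$ fixing the objects.
  There is an adjunction $\frakC_{\dag}:\sSet^{\dag}\rightleftarrows\sCat^{\dag}:\N_{\dag}$ which becomes $\frakC\dashv\N$ on forgetting the daggers.
  We write $\calC\to R\calC$ for the dagger functor obtained by applying $\Ex^{\infty}$ to all mapping spaces.

  The walking unitary isomorphism $\bbI_{\dag}$ has objects $0,1$, and all four of its mapping spaces are points.
  We put $E_{\dag}:=\N_{\dag}\bbI_{\dag}$ and let $\epsilon_0:\Delta^0\to E_{\dag}$ be the vertex $0$.
  The simplicial set $UE_{\dag}$ is a contractible Kan complex.
\end{notation}

\begin{definition}\label{def.joyal}
  The weak equivalences are defined in three steps:
  \begin{itemize}
    \item a \emph{natural dagger interval} is a dagger simplicial category $\bbH$ with objects $0,1$ and weakly contractible mapping spaces, with a chosen arrow $0\to1$, subject to cofibrancy and countability conditions which we shall not need;
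    \item objects $x,y$ of $\calC\in\sCat^{\dag}$ are \emph{coherently unitarily equivalent} if there is a dagger functor $\bbH\to R\calC$ from a natural dagger interval with $0\mapsto x$ and $1\mapsto y$;
    \item a map $f:X\to Y$ in $\sSet^{\dag}$ is a \emph{dagger Joyal equivalence} if $\frakC_{\dag}f$ is a weak equivalence on all mapping spaces, and for every $y\in Y_0$ there is an $x\in X_0$ such that $f(x)$ and $y$ are coherently unitarily equivalent in $\frakC_{\dag}Y$.
  \end{itemize}
\end{definition}

\begin{remark}
  In \cite{Aka26,Aka26-2} the second item is phrased with object-preserving functors $\bbH\to R(\calC\langle x,y\rangle)$, where $\calC\langle x,y\rangle$ has objects $0,1$ and the mapping spaces of $\calC$ between $x$ and $y$.
  This is the same datum, because $R(\calC\langle x,y\rangle)=(R\calC)\langle x,y\rangle$.
\end{remark}

\begin{fact}[{\cite[Theorem~B]{Aka26}}]\label{fact.joyal}
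  There is a model structure $\sSet^{\dag}_{\Joyal}$ whose weak equivalences are the dagger Joyal equivalences and whose cofibrations are generated by the maps $F\partial\Delta^n\to F\Delta^n$ for $n\geq0$.
  The cofibrations are the monomorphisms for which the dagger fixes no new nondegenerate simplex of positive dimension.
  A map $p$ is a trivial fibration if and only if $Up$ is a trivial Kan fibration.
\end{fact}

\subsection{The Segal and Rezk model structures}

A category of simplicial presheaves has a projective and an injective model structure, with the levelwise weak equivalences.
Both are left proper, combinatorial and simplicial, and the identity is a left Quillen equivalence from the first to the second \cite[\S A.2.8, \S A.3.3]{HTT}.
The projective fibrations are the levelwise Kan fibrations.
The injective cofibrations are the monomorphisms, so every object is injectively cofibrant.

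\begin{notation}
  For $W\in\sSpace^{\dag}_{\rev}$, we call the simplicial sets $W_m:=W([m])$ the \emph{levels} of $W$, and the dagger simplicial sets $W_{\bullet,k}$ its \emph{rows}.
  We write $\delta$ for the levelwise discrete embeddings $\sSet\to\sSpace$ and $\sSet^{\dag}\to\sSpace^{\dag}_{\rev}$.
  They preserve colimits and monomorphisms, and $j^*\delta=\delta U$.
  For $X\in\sSet^{\dag}$ and $A\in\sSet$, there are natural isomorphisms
  \begin{equation}\label{eq.map}
    \Map(\delta X,W)_k\cong\Hom(X,W_{\bullet,k})
    \quad\text{and}\quad
    \Map(\delta FA,W)\cong\Map(\delta A,j^*W).
  \end{equation}
  Thus $\Map(\delta F\Delta^m,W)=W_m$, and $\delta$ is left adjoint to $i_0^*W:=W_{\bullet,0}$.
\end{notation}

\begin{definition}
  We use the following localizations:
  \begin{itemize}
    \item the \emph{Segal model structures} are the localization of $\sSpace_{\inj}$ at the maps $\delta\Sp[n]\to\delta\Delta^n$, and the localization of $\sSpace^{\dag}_{\rev,\inj}$ at the \emph{Segal maps} $\delta F\Sp[n]\to\delta F\Delta^n$, for $n\geq2$.
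    Their weak equivalences are the \emph{Segal equivalences}, and their fibrant objects are the \emph{Segal spaces} and the \emph{dagger Segal spaces};
    \item the set $S_{\rev}$ consists of the Segal maps and $\delta\epsilon_0$, and $\calM_{\inj}:=L_{S_{\rev}}\sSpace^{\dag}_{\rev,\inj}$.
    Its weak equivalences are the \emph{local equivalences}.
    By Fact~\ref{fact.loc}~(1), its fibrant objects are the dagger Segal spaces $W$ which are \emph{unitarily complete}, meaning that $\Map(\delta E_{\dag},W)\to W_0$ is a weak equivalence.
    Every Segal equivalence in $\sSpace^{\dag}_{\rev}$ is therefore a local equivalence;
    \item the set $\widetilde S_{\rev}$ contains, for each $A\to B$ in $S_{\rev}$, a projective cofibration $\widetilde A\to\widetilde B$ between projectively cofibrant objects, with compatible levelwise weak equivalences $\widetilde A\to A$ and $\widetilde B\to B$.
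    We put $\calM_{\proj}:=L_{\widetilde S_{\rev}}\sSpace^{\dag}_{\rev,\proj}$.
  \end{itemize}
  A levelwise fibrant object is a unitarily complete dagger Segal space \emph{in the derived sense} if it has a levelwise weak equivalence to a fibrant object of $\calM_{\inj}$.
\end{definition}

\begin{lemma}\label{lem.proj}
  We have:
  \begin{enumerate}
    \item the fibrant objects of $\calM_{\proj}$ are the levelwise fibrant unitarily complete dagger Segal spaces in the derived sense;
    \item the identity $\calM_{\proj}\to\calM_{\inj}$ is a left Quillen equivalence, and the two model structures have the same weak equivalences.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $V\to W$ be a levelwise weak equivalence from a levelwise fibrant object to an injectively fibrant one.
  For every source or target $A$ of a map in $S_{\rev}$, the maps
  \[
    \Map(\widetilde A,V)\to\Map(\widetilde A,W)\leftarrow\Map(A,W)
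  \]
  are weak equivalences.
  This proves (1), and shows that $S_{\rev}$ and $\widetilde S_{\rev}$ define the same localization of the injective structure.
  Fact~\ref{fact.loc}~(3) then gives the Quillen equivalence.
  A left Quillen equivalence preserves and reflects weak equivalences between cofibrant objects, and every map is levelwise equivalent to a map between projectively cofibrant objects.
  Hence the weak equivalences agree.
\end{proof}

\section{Fixed-vertex equivalences}\label{sec.fixed}

In this section, we prove Theorem~A.
We first treat ordinary simplicial sets (Lemma~\ref{lem.ordinary}), and then show that Segal equivalences can be recognized after forgetting the dagger (Proposition~\ref{prop.forget}).

\subsection{The ordinary case}

\begin{lemma}\label{lem.ordinary}
  If $g:A\to B$ is a fixed-vertex equivalence of simplicial sets, then $\delta g$ is a Segal equivalence.
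\end{lemma}

\begin{proof}
  The monomorphisms which $\delta$ sends to Segal equivalences are the maps which it sends to trivial cofibrations of the Segal model structure.
  They form a class satisfying the hypotheses of Fact~\ref{fact.qcat}~(3).
  Hence $\delta$ sends inner anodyne maps to Segal equivalences.
  After composing $g$ with an inner anodyne map, we may therefore assume that $B$ is a quasi-category.

  Factor $g$ as an inner anodyne map $a:A\to A'$ followed by an inner fibration $q:A'\to B$.
  Then $q$ is a fixed-vertex equivalence between quasi-categories, so $\h q$ is an isomorphism of categories.
  By Fact~\ref{fact.qcat}~(2), $q$ is a Joyal fibration, and hence a trivial fibration.
  If $g$ is a monomorphism, it lifts against $q$ and is therefore a retract of $a$.
  This shows that \emph{a monic fixed-vertex equivalence into a quasi-category is inner anodyne}.

  For general $g$, choose a section $s:B\to A'$ of $q$.
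  It is a monic fixed-vertex equivalence into a quasi-category, so it is inner anodyne.
  Thus $\delta s$ and $\delta a$ are Segal equivalences, and by two-out-of-three so are $\delta q$ and $\delta g$.
\end{proof}

\begin{remark}
  The italicized statement fails for an arbitrary target \cite{Cam20}.
  This is why we first replaced $B$ by a quasi-category.
\end{remark}

\subsection{Forgetting the dagger}

\begin{lemma}\label{lem.spine}
  The map $F\Sp[n]\to F\Delta^n$ is a fixed-vertex equivalence.
\end{lemma}

\begin{proof}
  The spine contains all vertices.
  By \eqref{eq.free}, the underlying map is therefore a pushout of $\Sp[n]\to\Delta^n$ followed by a pushout of its opposite, and the opposite is again isomorphic to the spine inclusion.
\end{proof}

\begin{proposition}\label{prop.forget}
  The functor $j^*:\sSpace^{\dag}_{\rev}\to\sSpace$ preserves and reflects Segal equivalences.
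\end{proposition}

\begin{proof}
  The functor $j^*$ has a right adjoint and preserves monomorphisms and levelwise weak equivalences, so it is left Quillen for the injective structures.
  By Lemmas~\ref{lem.spine} and~\ref{lem.ordinary}, it sends the Segal maps to Segal equivalences.
  It is therefore left Quillen for the Segal model structures, by Fact~\ref{fact.loc}~(3).
  All objects being cofibrant, it preserves Segal equivalences.

  Next, let $W$ be a dagger Segal space.
  By \eqref{eq.map}, the $n$-th matching map of $j^*W$ is $\Map(\delta F\Delta^n,W)\to\Map(\delta F\partial\Delta^n,W)$, which is a Kan fibration.
  So $j^*W$ is Reedy fibrant, which for simplicial spaces means injectively fibrant \cite[Theorem~15.8.7]{Hir03}.
  By \eqref{eq.map} again, $j^*W$ is a Segal space.

  Now suppose that $j^*f$ is a Segal equivalence.
  Let $f':W\to W'$ be the image of $f$ under a fibrant replacement functor of the Segal model structure.
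  By the two preceding paragraphs, $j^*f'$ is a Segal equivalence between Segal spaces.
  It is thus a levelwise weak equivalence, by Fact~\ref{fact.loc}~(2).
  Since $j$ is bijective on objects, $f'$ is a levelwise weak equivalence too.
  Hence $f$ is a Segal equivalence.
\end{proof}

\begin{theorem}\label{thm.fixed}
  If $f$ is a fixed-vertex equivalence of dagger simplicial sets, then $\delta f$ is a Segal equivalence, and in particular a local equivalence.
\end{theorem}

\begin{proof}
  The map $j^*\delta f=\delta Uf$ is a Segal equivalence by Lemma~\ref{lem.ordinary}.
  Apply Proposition~\ref{prop.forget}.
\end{proof}

\section{The change of index}\label{sec.index}

In this section, we prove Theorem~B.
After setting up the Quillen adjunction $u_!\dashv u^*$ (Lemma~\ref{lem.u}), we show that the right Kan extension $u_*$ does not change the levels of a fibrant object (Proposition~\ref{prop.ran}).
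The Quillen equivalence follows by adjointness (Theorem~\ref{thm.index}).

\subsection{The change-of-index adjunction}

\begin{notation}
  Let $[n]_{\dag}$ be the free dagger category on the chain $0\xrightarrow{a_1}1\to\cdots\xrightarrow{a_n}n$.
  As a category it is free on the arrows $a_i$ and $a_i^{\dag}$.
  Let $\simp_{\dag}$ be the category of the $[n]_{\dag}$ and all dagger functors between them, and put $\sSpace^{\dag}:=\Fun(\simp_{\dag}^{\op},\sSet)$.

  The functor $u:\simp_{\rev}\to\simp_{\dag}$ sends $[n]$ to $[n]_{\dag}$.
  It sends $\varphi:[m]\to[n]$ to the dagger functor which is $\varphi$ on objects and takes $a_i$ to the shortest path from $\varphi(i-1)$ to $\varphi(i)$.
  Restriction along $u$ has adjoints $u_!\dashv u^*\dashv u_*$.
  Both adjunctions are simplicial, since $u^*$ preserves tensors and cotensors.

  As $u^*$ preserves levelwise fibrations and weak equivalences, $u_!$ is left Quillen for the projective structures.
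  So we may form $\calM_{\dag}:=L_{u_!(\widetilde S_{\rev})}\sSpace^{\dag}_{\proj}$.
\end{notation}

\begin{lemma}\label{lem.u}
  We have:
  \begin{enumerate}
    \item the functor $u_!:\calM_{\proj}\to\calM_{\dag}$ is left Quillen;
    \item an object $T$ is fibrant in $\calM_{\dag}$ if and only if $u^*T$ is fibrant in $\calM_{\proj}$;
    \item the functor $u^*$ reflects weak equivalences between fibrant objects.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Assertion (1) is a case of Fact~\ref{fact.loc}~(3).
  Since $u$ is bijective on objects, $u^*$ preserves and reflects levelwise fibrancy and levelwise weak equivalences.
  Now (2) follows from the isomorphism $\Map(u_!(-),T)\cong\Map(-,u^*T)$, and (3) follows from (2) and Fact~\ref{fact.loc}~(2).
\end{proof}

\subsection{The change-of-index equivalence}

\begin{lemma}\label{lem.words}
  The map $\eta_n:F\Delta^n\to\N_{\dag}[n]_{\dag}$ classifying the chain $(a_1,\dots,a_n)$ is a fixed-vertex equivalence.
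\end{lemma}

\begin{proof}
  The simplicial set $G:=UF\Sp[n]$ is the graph with vertices $0,\dots,n$ and edges $a_i,a_i^{\dag}$.
  As $\frakC$ preserves colimits, $\frakC G$ is the free category on this graph, that is, the underlying category of $[n]_{\dag}$.
  Its mapping spaces are discrete, hence Kan.
  By Fact~\ref{fact.qcat}~(1), the unit $G\to\N\frakC G$ is a fixed-vertex equivalence.
  This unit is the composite of $G\to UF\Delta^n$ with $U\eta_n$, so we conclude by Lemma~\ref{lem.spine}.
\end{proof}

\begin{proposition}\label{prop.ran}
  Let $Z$ be fibrant in $\calM_{\inj}$.
  Then the counit $\varepsilon:u^*u_*Z\to Z$ is a levelwise weak equivalence between levelwise fibrant objects, and $u_*Z$ is fibrant in $\calM_{\dag}$.
\end{proposition}

\begin{proof}
  A dagger functor out of $[m]_{\dag}$ is a chain of $m$ composable morphisms.
  Hence $u^*$ sends the presheaf represented by $[n]_{\dag}$ to $\delta\N_{\dag}[n]_{\dag}$, and the $n$-th level of $\varepsilon$ is the map of Kan complexes
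  \[
    (\delta\eta_n)^*:\Map(\delta\N_{\dag}[n]_{\dag},Z)\to\Map(\delta F\Delta^n,Z)=Z_n.
  \]
  It is a weak equivalence by Lemma~\ref{lem.words} and Theorem~\ref{thm.fixed}.
  The last assertion now follows from Lemmas~\ref{lem.proj}~(1) and~\ref{lem.u}~(2).
\end{proof}

\begin{theorem}\label{thm.index}
  The adjunction $u_!:\calM_{\proj}\rightleftarrows\calM_{\dag}:u^*$ is a Quillen equivalence.
\end{theorem}

\begin{proof}
  Let $V$ be projectively cofibrant, and let $r:u_!V\to T$ be a trivial cofibration to a fibrant object of $\calM_{\dag}$.
  For fibrant $Z\in\calM_{\inj}$, the derived unit $V\to u^*T$ induces the composite
  \[
    \Map(u^*T,Z)\cong\Map(T,u_*Z)
    \xrightarrow{r^*}
    \Map(u_!V,u_*Z)\cong\Map(V,u^*u_*Z)
    \xrightarrow{\varepsilon_*}
    \Map(V,Z).
  \]
  Both $r^*$ and $\varepsilon_*$ are weak equivalences by Proposition~\ref{prop.ran}: the first because $u_*Z$ is fibrant in $\calM_{\dag}$, the second because $V$ is projectively cofibrant.
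  So the derived unit is a local equivalence, that is, a weak equivalence of $\calM_{\proj}$ by Lemma~\ref{lem.proj}~(2).
  Together with Lemma~\ref{lem.u}~(3), this is condition (b) of Fact~\ref{fact.model}~(3).
\end{proof}

\section{The dagger Joyal--Tierney theorem}\label{sec.jt}

In this section, we prove Theorem~C in three steps.
The functor $\delta$ preserves weak equivalences (Proposition~\ref{prop.quillen}).
The counit is a local equivalence at every injectively fibrant object (Proposition~\ref{prop.counit}).
Finally, $\delta$ preserves derived mapping spaces into fibrant objects (Proposition~\ref{prop.resolution}), and so reflects weak equivalences.

\subsection{The Quillen adjunction}

We show that, up to fixed-vertex equivalences, a trivial cofibration consists of attaching one interval for each new vertex.

\begin{lemma}\label{lem.basic}
  We have:
  \begin{enumerate}
    \item if $f$ is a dagger Joyal equivalence, then $Uf$ is a Joyal equivalence;
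    \item every fixed-vertex equivalence in $\sSet^{\dag}$ is a dagger Joyal equivalence;
    \item there is a functorial trivial fibration $QX\to X$, with $QX$ cofibrant, which is a fixed-vertex equivalence.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1)
  The objects $0$ and $1$ are isomorphic in the homotopy category of an interval.
  So coherently unitarily equivalent objects of $\calC$ are isomorphic in $\h R\calC=\h\calC$.
  Hence $\frakC Uf$ is a DK-equivalence.

  (2)
  If $f:X\to Y$ is a fixed-vertex equivalence, then $\frakC_{\dag}f$ is a weak equivalence on mapping spaces.
  Since $f$ is surjective on vertices, the remaining condition of Definition~\ref{def.joyal} is the same for $f$ as for the weak equivalence $\id_Y$.

  (3)
  Factor $\sk_0X\to X$ by the small object argument, using the maps $F\partial\Delta^n\to F\Delta^n$ with $n\geq1$.
  The middle object $QX$ is cofibrant, because $\sk_0X$ is a coproduct of copies of $\Delta^0$.
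  No vertex is added, so $QX\to X$ is bijective on vertices and also has the lifting property for $n=0$.
  Its underlying map is thus a trivial Kan fibration.
\end{proof}

\begin{proposition}\label{prop.quillen}
  The functor $\delta:\sSet^{\dag}_{\Joyal}\to\calM_{\inj}$ is left Quillen and preserves all weak equivalences.
\end{proposition}

\begin{proof}
  Cofibrations are monomorphisms, so $\delta$ preserves them.
  Let $f:X\to Y$ be a trivial cofibration, and regard $X_0$ as a subset of $Y_0$.
  Put $\calD:=R\frakC_{\dag}Y$ and $Y':=\N_{\dag}R\calD$.
  The adjoint $e:Y\to Y'$ of $\frakC_{\dag}Y\to\calD\to R\calD$ is a fixed-vertex equivalence, by Fact~\ref{fact.qcat}~(1).

  For each $y\in Y_0\setminus X_0$, Definition~\ref{def.joyal} provides a vertex $x_y\in X_0$ and a dagger functor $\bbH_y\to\calD$ from an interval, with $0\mapsto x_y$ and $1\mapsto y$.
  Applying $\N_{\dag}R$ gives a map
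  \[
    H_y:=\N_{\dag}R\bbH_y\to Y'.
  \]
  The collapse $R\bbH_y\to\bbI_{\dag}$ is a DK-equivalence of locally Kan categories and is the identity on objects.
  Hence $H_y\to E_{\dag}$ is a fixed-vertex equivalence.

  Call a dagger monomorphism $i$ \emph{good} if $Ui$ is a Joyal equivalence and $\delta i$ is a local equivalence.
  Good maps are closed under coproducts and pushouts, since $U$ and $\delta$ preserve colimits and send good maps to trivial cofibrations.
  The map $\epsilon_0$ is good, and it factors as $\Delta^0\xrightarrow{0}H_y\to E_{\dag}$.
  By Theorem~\ref{thm.fixed} and two-out-of-three, $\Delta^0\xrightarrow{0}H_y$ is good.
  Let $X'$ be obtained from $X$ by gluing the vertex $0$ of each $H_y$ to $x_y$.
  Then $i:X\to X'$ is good, and $ef$ factors as
  \[
    X\xrightarrow{\ i\ }X'\xrightarrow{\ g\ }Y'.
  \]
  By construction $g$ is bijective on vertices.
  The maps $Ue$, $Uf$ and $Ui$ are Joyal equivalences, the second by Lemma~\ref{lem.basic}~(1).
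  So $g$ is a fixed-vertex equivalence.
  By Theorem~\ref{thm.fixed}, $\delta g$ and $\delta e$ are local equivalences.
  So is $\delta i$, and therefore so is $\delta f$.
  Thus $\delta$ is left Quillen.

  By Ken Brown's lemma, $\delta$ preserves weak equivalences between cofibrant objects.
  The general case follows, because $\delta QX\to\delta X$ is a local equivalence for every $X$, by Lemma~\ref{lem.basic}~(3) and Theorem~\ref{thm.fixed}.
\end{proof}

\subsection{Rows and resolutions}

The rows of an injectively fibrant object are all weakly equivalent to one another.
Conversely, a simplicial resolution of a fibrant dagger simplicial set can be read as the rows of a dagger simplicial space.

\begin{proposition}\label{prop.counit}
  If $W\in\sSpace^{\dag}_{\rev}$ is injectively fibrant, then the counit $\delta i_0^*W\to W$ is a local equivalence.
\end{proposition}

\begin{proof}
  Let $p_k:W_{\bullet,k}\to W_{\bullet,0}$ be induced by the vertex $0$ of $\Delta^k$, and let $A\to B$ be a cofibration of $\sSet^{\dag}_{\Joyal}$.
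  By \eqref{eq.map}, a lifting problem of $A\to B$ against $p_k$ is a lifting problem of the anodyne map $\Delta^0\to\Delta^k$ against the Kan fibration $\Map(\delta B,W)\to\Map(\delta A,W)$.
  Hence $p_k$ is a trivial fibration, and its section $W_{\bullet,0}\to W_{\bullet,k}$ induced by $[k]\to[0]$ is a dagger Joyal equivalence.

  By Proposition~\ref{prop.quillen}, these sections give a degreewise local equivalence from the constant simplicial object at $\delta W_{\bullet,0}$ to the simplicial object $[k]\mapsto\delta W_{\bullet,k}$.
  Every simplicial object of $\calM_{\inj}$ is Reedy cofibrant: in each bidegree, a latching map is the inclusion of the degenerate simplices of a simplicial set.
  By Fact~\ref{fact.model}~(2), the map of realizations
  \[
    \delta W_{\bullet,0}\to\int^{[k]}\delta W_{\bullet,k}\times\Delta^k\cong W
  \]
  is a local equivalence.
  This map is the counit.
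\end{proof}

\begin{proposition}\label{prop.resolution}
  For every fibrant $Z\in\sSet^{\dag}_{\Joyal}$, there are a fibrant $W\in\calM_{\inj}$ and weak equivalences
  \[
    \theta_X:\RMap(X,Z)\to\Map(\delta X,W),
  \]
  natural in cofibrant $X\in\sSet^{\dag}_{\Joyal}$.
\end{proposition}

\begin{proof}
  Let $V\in\sSpace^{\dag}_{\rev}$ be the object with rows $V_{\bullet,k}:=Z^{(k)}$, where $Z^{(\bullet)}$ is as in Fact~\ref{fact.model}~(1).
  By \eqref{eq.map}, $\RMap(X,Z)=\Map(\delta X,V)$.
  Choose a levelwise weak equivalence $V\to W$ with $W$ injectively fibrant, and let $\theta_X$ be the induced map.
  As functors of $X$, both the source and the target of $\theta_X$ send colimits to limits and cofibrations to Kan fibrations.
  Moreover $\theta_{F\Delta^n}$ is the weak equivalence $V_n\to W_n$.

  We show that $\theta_X$ is a weak equivalence for cofibrant $X$, first by induction on the dimension, starting from $X=\varnothing$.
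  For $n\geq1$ the dagger acts freely on the nondegenerate $n$-simplices of $X$.
  So for every $n\geq0$, the skeleton $\sk_nX$ is obtained from $\sk_{n-1}X$ by attaching one copy of $F\Delta^n$ along $F\partial\Delta^n$ for each orbit of such simplices.
  Both $\sk_{n-1}X$ and $F\partial\Delta^n$ are cofibrant of dimension less than $n$.
  Products of Kan complexes, and pullbacks of Kan complexes along Kan fibrations, are homotopy invariant.
  Hence $\theta_{\sk_nX}$ is a weak equivalence.
  Passing to the limit of two towers of Kan fibrations, we find that $\theta_X$ is one.

  It follows that $\Map(\delta(-),W)$ sends dagger Joyal equivalences between cofibrant objects to weak equivalences.
  The maps $F\Sp[n]\to F\Delta^n$ are of this kind, by Lemmas~\ref{lem.spine} and~\ref{lem.basic}~(2).
  So $W$ is a dagger Segal space.

  For completeness, factor $\epsilon_0$ as $\Delta^0\to QE_{\dag}\to E_{\dag}$ and consider
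  \[
    \Map(\delta E_{\dag},W)\to\Map(\delta QE_{\dag},W)\to W_0.
  \]
  The first map is a weak equivalence by Theorem~\ref{thm.fixed}, since $W$ is a dagger Segal space.
  The map $\Delta^0\to QE_{\dag}$ is a section of the trivial fibration $QE_{\dag}\to E_{\dag}\to\Delta^0$, so it is a dagger Joyal equivalence between cofibrant objects.
  Hence the second map is a weak equivalence as well.
  Thus $W$ is unitarily complete, and so fibrant in $\calM_{\inj}$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[The dagger Joyal--Tierney equivalence]\label{thm.main}
  The adjunction
  \[
    \delta:\sSet^{\dag}_{\Joyal}\rightleftarrows L_{S_{\rev}}\sSpace^{\dag}_{\rev,\inj}:i_0^*
  \]
  is a Quillen equivalence.
  A map $f$ of dagger simplicial sets is a dagger Joyal equivalence if and only if $\delta f$ is a local equivalence.
\end{theorem}

\begin{proof}
  By Proposition~\ref{prop.quillen}, $\delta$ is left Quillen and preserves weak equivalences.

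  Suppose that $\delta f$ is a local equivalence.
  Then so is $\delta Qf$.
  By Proposition~\ref{prop.resolution}, $\RMap(Qf,Z)$ is a weak equivalence for every fibrant $Z$.
  Hence $Qf$ is a dagger Joyal equivalence, by Fact~\ref{fact.model}~(1), and so is $f$.

  For fibrant $W$, the derived counit is the composite $\delta Qi_0^*W\to\delta i_0^*W\to W$.
  It is a local equivalence by Propositions~\ref{prop.quillen} and~\ref{prop.counit}.
  Thus condition (a) of Fact~\ref{fact.model}~(3) holds.
\end{proof}

\begin{corollary}\label{cor.chain}
  Every functor in the following chain is a left Quillen equivalence:
  \[
    \sCat^{\dag}_{\Bergner}
    \xleftarrow{\frakC_{\dag}}
    \sSet^{\dag}_{\Joyal}
    \xrightarrow{\delta}
    L_{S_{\rev}}\sSpace^{\dag}_{\rev,\inj}
    \xleftarrow{\id}
    L_{\widetilde S_{\rev}}\sSpace^{\dag}_{\rev,\proj}
    \xrightarrow{u_!}
    L_{u_!(\widetilde S_{\rev})}\sSpace^{\dag}_{\proj}.
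  \]
\end{corollary}

\begin{proof}
  From left to right, these are \cite[Theorem~3.5.6]{Aka26}, Theorem~\ref{thm.main}, Lemma~\ref{lem.proj}~(2), and Theorem~\ref{thm.index}.
\end{proof}

\end{document}
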